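\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sam}{\textsc{sam}}
\newcommand{\W}{\mathcal W}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{GIANT FLUCTUATIONS IN THE SCALAR ARCHING MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a rigorous analysis of the Scalar Arching Model of Claudin and Bouchaud. For every slip threshold $0<R_c<1$, the relative fluctuations of the apparent weight of a tall silo stay bounded away from zero as the silo grows, and a finite fraction of the load at depth $n$ rests on a fraction of order $1/n$ of the grains. For $R_c=0$ we compute the distribution of the local weight at every depth. Its power-law exponent is $5/4$, and the arches carry a fraction $1-2/\pi$ of the load.
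\end{abstract}

\section{Introduction}

The weight measured under a column of grains is poorly reproducible. Two fillings of one silo with the same amount of material can give \emph{apparent weights} $\W$ that differ by $20\%$ \cite{CB,PRL}. Since $\W$ is a sum over many contacts, one might expect it to average out. The usual explanation is that a few \emph{arches} carry much of the load.

In the $q$-model of Liu, Coppersmith et al.\ \cite{Liu,Copper}, each grain shares its weight at random between the two grains below it. If the shares are uniform, the distribution of the local weight $w$ has an exponential tail. If they are independent and equal to $0$ or $1$, it decays as $w^{-4/3}$. Later exact results \cite{LMY,NPB} also rely on the shares being independent of the loads.

The Scalar Arching Model (\sam) of Claudin and Bouchaud \cite{CB,PRL} gives up this independence: a grain slips when its two loads are too unequal, as measured by a threshold $R_c$. Their simulations showed fluctuations of $\W$ of $20$--$30\%$ in tall silos. They also showed a power law for $w$, with exponent $1.18\pm0.04$ at $R_c=0.9$. This was compared with $4/3$, with the warning that slips are correlated. To our knowledge these observations have remained numerical, and it was not known whether they survive in large systems.

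In this paper we prove that the giant fluctuations survive for every $0<R_c<1$, however close to the $q$-model value $R_c=1$. We find the order of magnitude of all the moments of $w$, and we solve the case $R_c=0$ exactly.

\section{The \sam}

Grains occupy the sites $(i,n)$ with depth $n\ge0$ and $i+n$ even. (The other sublattice is an independent system.) A grain receives a load $a$ from $(i-1,n-1)$ and a load $b$ from $(i+1,n-1)$; a missing neighbour sends nothing. In units of the weight of one grain, it then carries
\[
w=1+a+b .
\]
For $0<R_c\le1$, it transmits $w$ as follows.
\begin{itemize}
\item If $a-b\ge R_cw$, it \emph{slips right}: all of $w$ goes to $(i+1,n+1)$.
\item If $b-a\ge R_cw$, it \emph{slips left}: all of $w$ goes to $(i-1,n+1)$.
\item Otherwise it \emph{forks}: $Uw$ goes right and $(1-U)w$ goes left. The numbers $U$ of the grains are independent and uniform on $[0,1]$.
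\end{itemize}
For $R_c=1$ no grain slips. For $R_c=0$ every grain slips, and we let a fair coin choose the direction when $a=b$.

In a \emph{silo}, $|i|\le L$ and $n\le H$. As in \cite{PRL}, the grains at $i=\pm L$ always fork, and the wall absorbs their outward share. The apparent weight is $\W=\sum_i w(i,H)$.

\begin{theorem}\label{silo}
For every $0<R_c<1$ there is $\Lambda_0\ge1$ with the following property. For each $\Lambda\ge\Lambda_0$ there is $c>0$ such that
\[
\sqrt{\Var\W}\ge cL^2,\qquad \frac{\sqrt{\Var \W}}{\langle \W\rangle}\ge c,
\]
whenever $L\ge5$ and $\Lambda_0L\le H\le\Lambda L$. For $R_c=1$ and the same range of $H$, this ratio tends to zero as $L\to\infty$.
\end{theorem}

In a \emph{layer}, $i$ runs over all integers. Let $w_n$ be the weight on a given grain at depth $n$. Conservation of load and translation invariance give $\langle w_n\rangle=n+1$.

\begin{theorem}\label{bulk}
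For every $0<R_c<1$ there are $\delta,c,C>0$ such that, for all $n\ge1$,
\[
\frac cn\le \Pb(w_n\ge\delta n^2)\le\frac Cn .
\]
Hence these rare grains carry a fraction of the mean load that is bounded below. For each $\mu\ge1$, $\langle w_n^\mu\rangle$ lies between two positive multiples of $n^{2\mu-1}$. Moreover $\sup_n\Pb(w_n\ge x\langle w_n\rangle)$ lies between two positive multiples of $1/x$ for $x\ge1$.
\end{theorem}

\begin{theorem}\label{exact}
For $R_c=0$, the law of $w_n$ is given at every depth by Proposition~\ref{law} below. As $n\to\infty$:
\begin{enumerate}
\item[(a)] $w_n/n$ converges in law to the density $2/(\pi\sqrt{1-v^2})$ on $0<v<1$.
\item[(b)] The grains with $w_n>n$ form a fraction $\sim2/\sqrt{\pi n}$ of all grains. The fraction of the mean load that they carry tends to $1-2/\pi$.
\item[(c)] If $y\to\infty$ and $y/n^2\to0$, then
\[
\Pb(w_n>n+y)\sim\frac2\pi\,n^{-1/2}\,y^{-1/4}.
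\]
\item[(d)] Let $g(x)=x^2$ for $x\le\frac12$ and $g(x)=\frac12-(1-x)^2$ for $x\ge\frac12$. For $0<x<1$,
\[
n\,\Pb\big(w_n>g(x)n^2\big)\to\frac2\pi\sqrt{\frac{1-x}{x}} .
\]
\end{enumerate}
\end{theorem}

Part (c) is the integrated form of a distribution $w^{-5/4}$ on $n\ll w\ll n^2$. The correlations between slips therefore change the exponent $4/3$.

\section{Arch formation}

In this section we work in the layer with $0<R_c<1$. Write $[r,s]$, $r\le s$, for the grain with $i=r+s$ and $n=s-r$. Loads travel to the right along the \emph{right diagonal} $r$, from $[r,s]$ to $[r,s+1]$. They travel to the left along the \emph{left diagonal} $s$, from $[r,s]$ to $[r-1,s]$.

The \emph{triangle} $T[r,s]$, of depth $s-r$, consists of the grains $[r',s']$ with $r\le r'\le s'\le s$. It receives no load from outside. Disjoint triangles are therefore independent, and
\begin{equation}\label{cone}
w_n\le (n+1)(n+2)/2 .
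\end{equation}
Let $M(n)$ be the largest load sent by a grain of a given triangle of depth $n$. Always $M(n)\ge1/2$.

\begin{proposition}\label{arch}
There is $\delta>0$ such that $\Pb(M(n)\ge\delta n^2)\ge1/2$ for all $n\ge1$.
\end{proposition}

The mechanism is the following. A very heavy load travels far without being deflected. The grains that it screens line up into a beam of parallel stress paths. When two opposite beams meet, one of them can be swept up by a single arch.

We first collect some consequences of the slip rule. Put
\[
K=\frac{1+R_c}{1-R_c},\quad \beta=\frac{R_c}{1-R_c},\quad \rho=K^{-1/2},\quad
\eps=\frac{1-\rho}{K+1},\quad\gamma=1+\frac\rho K .
\]
Follow a load $x$ along a diagonal into a grain. Let $y-1$ be the \emph{transverse} load arriving along the other diagonal, so that $w=x+y$. The grain slips forward if $x\ge K(y-1)+\beta$, and backward if $y-1\ge Kx+\beta$. Since $0<\beta<K$, we have:
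\begin{itemize}
\item[(F1)] If $x\ge Ky$, the grain slips forward.
\item[(F2)] If $y\le Kx+1$, it does not slip backward. If it slips backward, then $w>2x$.
\item[(F3)] Call a fork \emph{lucky} if it sends at least $(1-\eps)w$ forward, which has probability $\eps$. At a fork $x<Ky$, so $\eps w<(1-\rho)y$. A lucky fork thus sends forward at least $x+\rho y\ge\gamma x$.
\end{itemize}

The numbers $U$ may be revealed in any order that puts each grain after its upper neighbours. We use three orders: by depth; by right diagonals ($r$ decreasing, and $s$ increasing within each); and by left diagonals (the mirror order). In the last two, which we use inside a finite triangle, \emph{all the transverse loads on the current diagonal are known in advance}.

\begin{lemma}\label{sweep}
Suppose that, at a stopping time of an exploration by diagonals, a load $x$ is about to enter $N$ consecutive grains of the current diagonal, with transverse loads $y_1-1,\dots,y_N-1$. Put $x_l=x+\rho(y_1+\dots+y_{l-1})$. Assume that the first grain does not slip backward, that $y_l\le Kx_l+1$ for $2\le l\le N$, and that $x_l<Ky_l$ for at most $D$ indices $l$. Then, with conditional probability at least $\eps^D$, all but at most $D$ of these grains slip forward, and the last one sends forward at least $x_{N+1}$.
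\end{lemma}

\begin{proof}
The exceptional indices are known in advance. Require a lucky value of $U$ at each of them. By (F1)--(F3) and induction, the load entering grain $l$ is at least $x_l$, and only exceptional grains can fail to slip forward.
\end{proof}

The next lemma, a covering argument of Hardy--Littlewood type, tells us where to start a sweep. Put $\Gamma=K/\rho$ and $\eta=(1-\rho)/3$.

\begin{lemma}\label{front}
Let $y_1,\dots,y_N>0$ have sum $\Sigma$. There is an index $k$ such that, with $Y_l=y_k+\dots+y_{l-1}$,
\begin{enumerate}
\item[(i)] $Y_l\ge\rho y_l$ for all $k<l\le N$;
\item[(ii)] $Y_l<\Gamma y_l$ for at most $\Gamma/\eta$ indices $k<l\le N$;
\item[(iii)] $y_k+\dots+y_N\ge\eta\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $[0,\Sigma)$ by consecutive intervals $[\xi_l,\xi_l+y_l)$. Choose $\xi$ uniformly, and let $k$ be the index of its interval. For $l>k$ we have $0<\xi_l-\xi\le Y_l$. So, for any $\theta>0$, the event $\{l>k,\ Y_l<\theta y_l\}$ has probability at most $\theta y_l/\Sigma$. Summing over $l$, (i) fails with probability at most $\rho$. By Markov's inequality, (ii) fails with probability at most $\eta$. Finally (iii) holds if $\xi\le(1-\eta)\Sigma$. Since $\rho+2\eta<1$, some $k$ works.
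\end{proof}

\begin{proof}[Proof of Proposition~\ref{arch}]
Let $0<\delta<1$, and suppose that the statement holds at depth $n$. Put
\[
J=\lceil\log_K(10/\delta)\rceil,\qquad \tau=\lfloor n/J\rfloor .
\]
We first show that there are $\tau_0,c_1,p_1>0$, \emph{depending on $R_c$ but not on $\delta$}, such that
\begin{equation}\label{step}
\Pb\big(M(8n+1)\ge c_1\tau^2\big)\ge p_1\qquad\text{if }\tau\ge\tau_0 .
\end{equation}

\emph{Step 1: a screen.} Consider a load $x\ge1/2$ sent by a grain of $T'=T[-n,2n]$. Call it \emph{dominant} if the next $\tau$ grains on its diagonal lie in $T'$ and receive transverse loads at most $Kx$.

Suppose that $T[0,n]$ sends a load at least $\delta n^2$, and start from its largest load. If this is not dominant, replace it by a transverse load more than $K$ times larger, met within $\tau$ steps, and repeat. After $j\le J$ replacements, the current load is sent by a grain of $T[-j\tau,n+j\tau]\subset T'$. After $J$ replacements it would exceed $K^J\delta n^2\ge10n^2$, contradicting \eqref{cone} at depth at most $3n$. So a dominant load exists. By mirror symmetry, a right-going one exists with probability at least $1/4$.

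Explore by right diagonals and stop at the first right-going dominant load. This is a stopping time. In Lemma~\ref{sweep}, with $N=\tau$, we have $y_l\le Kx+1$. An index with $x_l<Ky_l$ satisfies $x\le x_l<K(K+2)x$ and $x_{l+1}\ge\gamma x_l$. The number of such indices is therefore at most
\[
D_1=1+\lceil\log_\gamma(K(K+2))\rceil .
\]
So, with probability at least $\eps^{D_1}/4$, we find $t=\lfloor(\tau-D_1)/(D_1+1)\rfloor$ consecutive grains $[r,s]$, $s_0<s\le s_0+t$, that all slip right. The diagonals $r-1,r-2,\dots$ are still unexplored.

\emph{Step 2: a beam.} For these values of $s$, diagonal $r-1$ receives no transverse load. Its grains fork until the incoming load reaches $\beta$. From then on they slip right, and each adds $1$ to the load. By (F3), any $k_0=\lceil\beta/\rho\rceil$ consecutive lucky values of $U$ bring the load to $\beta$. The number $G_1$ of forks in this stretch thus has conditional mean at most $\bar G=k_0\eps^{-k_0}$.

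The rest of the stretch screens diagonal $r-2$ in the same way, and so on. This defines $G_2,G_3,\dots$, each with conditional mean at most $\bar G$. Put $N=\lfloor t/(4\bar G)\rfloor$. With conditional probability at least $1/2$, we have $G_1+\dots+G_N\le t/2$. In that case the grains $[r-k,s_0+t]$, $1\le k\le N$, slip right and send loads at least $t/2\ge N$. They lie in $T[-2n,2n]$.

Call a \emph{right beam} any $N$ consecutive grains of a left diagonal that slip right and each send at least $N$. Define left beams by reflection. We have shown that a triangle of depth $4n$ contains a right beam with probability at least $p_0=\eps^{D_1}/8$. The same holds for left beams. For $\tau_0$ large, $N\ge c\tau$ with $c=c(R_c)>0$.

\emph{Step 3: sweeping a beam.} Take a right beam on the left diagonal $s$. Let its loads, in order of increasing depth, be $y_1-1,\dots,y_N-1$. Let $k$ be the smallest index allowed by Lemma~\ref{front}. The right diagonal through the $k$-th grain is the \emph{front} of the beam. The front is \emph{broken} at its first later grain that does not slip right. Say this happens on the left diagonal $s+u+1$.

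Until then the front screens the lines $k+1,\dots,N$ of the beam. Their loads are at least $\beta$, so they keep slipping right. Now follow the left diagonal $s+u+1$, starting at the grain where the front is broken. Its transverse loads $y'_l-1$, $k\le l\le N$, satisfy
\[
y'_k\ge y_k+u,\qquad y'_l=y_l+u\quad(l>k).
\]
Hence $Y'_l=y'_k+\dots+y'_{l-1}\ge Y_l+(l-k)u$.

We check the assumptions of Lemma~\ref{sweep}, indexing the grains by $l=k,\dots,N$, so that $x_l\ge\rho Y'_l$. The first grain does not slip backward, because it does not slip right. For $l>k$, property (i) gives $Y'_l\ge\rho y'_l$, so $Kx_l\ge K\rho^2y'_l=y'_l$. If $l>k$ and $x_l<Ky'_l$, then $Y'_l<\Gamma y'_l$. This forces $Y_l<\Gamma y_l$ or $l-k<\Gamma$. By (ii), we may take $D=D_2=1+\Gamma+\Gamma/\eta$. By (iii), the load produced by the sweep is at least $\rho\eta N^2$.

\emph{Step 4: two beams.} With probability at least $p_0^2$, $T[0,4n]$ contains a right beam and $T[4n+1,8n+1]$ contains a left beam. Select the first right beam found by exploring along left diagonals, and select the left beam by the mirror rule. Their fronts cross at a grain of $T[0,8n+1]$, and this grain cannot slip both ways. So at least one front is broken inside that triangle.

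By symmetry, with probability at least $p_0^2/2$ the right beam exists and its front is broken there. Arrival at the breaking grain is a stopping time for the exploration by left diagonals, since the type of a grain depends only on its incoming loads. Step 3 and Lemma~\ref{sweep} now give \eqref{step}, with $p_1=p_0^2\eps^{D_2}/2$.

\emph{Step 5: induction.} Choose an integer $\nu$ with $(1-p_1)^\nu\le1/2$, and put $\kappa=10\nu$. A triangle of depth $m\ge\kappa n$ contains $\nu$ disjoint triangles of depth $8n+1$. So \eqref{step} gives $\Pb(M(m)\ge c_1\tau^2)\ge1/2$.

The proposition is trivial for $m\le(2\delta)^{-1/2}$. For larger $m$, apply the induction hypothesis to $n=\lfloor m/\kappa\rfloor$. Since $J=O(\log(1/\delta))$, we can fix $\delta$ so small that, for all these $m$,
\[
\tau\ge\tau_0,\qquad \tau\ge \frac m{4\kappa J},\qquad \frac{c_1}{16\kappa^2J^2}\ge\delta .
\]
Then $c_1\tau^2\ge\delta m^2$, which closes the induction.
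\end{proof}

We also need to keep an arch alive once it has formed. The \emph{path} of a load follows the whole weight at a slip, and goes straight on at a fork.

\begin{lemma}\label{path}
At a stopping time of the exploration by depth, select a load at least $X$. Follow its path to a prescribed depth, or to the first wall grain if that comes earlier. Suppose that all weights down to that depth are at most $Z$, where $Z\ge X$. With conditional probability at least $\eps^{1+\log_\gamma(Z/X)}$, the load never decreases along the path and at least doubles at each backward slip.
\end{lemma}

\begin{proof}
Successive forks on the path use fresh numbers $U$. Require the first $1+\lfloor\log_\gamma(Z/X)\rfloor$ of them to be lucky. Each multiplies the load by at least $\gamma$, so the path cannot contain that many forks. All its forks are thus lucky, and (F2) and (F3) give the result.
\end{proof}

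\section{Apparent weight}

We now prove Theorem~\ref{silo}. We show that a heavy arch hits a wall, and that the random share reflected there reaches the bottom plate. The difficulty is that changing this share could rearrange the rest of the network. We avoid this by a change of variables.

\emph{An arch hits a wall.} Let $m=\lfloor(L-1)/2\rfloor\ge L/3$ and $X=\delta L^2/9$. The triangle $T[0,m]$ contains no wall grain. By Proposition~\ref{arch}, it sends a load at least $X$ with probability at least $1/2$.

Choose $j_0$ with $2^{j_0}\delta/9>4(j_0+1)$, and put $\Lambda_0=2j_0+1$. The total weight of the grains down to depth $\Lambda_0L$ is at most $4(j_0+1)L^2$. Apply Lemma~\ref{path} to the first load at least $X$ sent by $T[0,m]$. A path that avoids the walls slips backward at least once in every $2L$ steps. After $2Lj_0$ steps its load would be at least $2^{j_0}X$, which is impossible. So, with probability at least $p_2=p_2(R_c)>0$, some wall grain of depth less than $\Lambda_0L\le H$ carries at least $X$.

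Let $\sigma$ be the first such grain in the exploration by depth. Condition on everything revealed before its number $U$, and denote the conditional law by $P$. All weights in the silo are at most $Z=(L+1)(H+1)$, and $Z/X$ is bounded in terms of $R_c$ and $\Lambda$.

\emph{The reflected path.} Let $V$ be the load that $\sigma$ sends inward. Follow its path to depth $H$, turning inward at each wall grain. At the $j$-th fork after $\sigma$, in the bulk or at a wall, let $\lambda_j$ be the load that leaves the path. Given the past, $\lambda_j$ is uniform on $[0,w]$, where $w$ is the weight on that grain. Call a bulk grain of the path \emph{critical} if $y>X/(4K)$, and put
\[
h_0=\lceil4KZ/X\rceil,\qquad F=h_0+\lceil\Lambda\rceil,\qquad\lambda=X/(4F).
\]

Suppose that $V\ge X/2$ and that the first $F$ leaks $\lambda_j$ are at most $\lambda$. We claim that the load on the path stays at least $X/4$, and that the path has at most $h_0$ critical grains and at most $F$ forks.

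Indeed, up to the arrival at a possible $(F+1)$-th fork, at most $X/4$ has leaked. The load is thus at least $X/4$. After $h$ critical grains, the weight is at least $X/4+hX/(4K)$, so $h\le h_0$. By (F1), every non-critical bulk grain slips forward. Bulk forks and backward slips are therefore critical. Two successive wall visits are separated by a backward slip or by $2L$ steps. So the number of forks is at most $h_0+H/(2L)\le F$, and no $(F+1)$-th fork occurs.

\emph{A change of variables.} Define a second law $Q$ for the unexplored part of the silo. Take $V$ uniform on $[X/2,X]$, take $\lambda_1,\dots,\lambda_F$ uniform on $[0,\lambda]$, and take a field of uniform numbers $U$ to be used off the path. All of these are independent. By the claim, they determine an admissible configuration.

Compare the conditional densities of $Q$ and $P$, grain by grain. Their ratio is at most $2Z/X$ at $\sigma$, at most $Z/\lambda$ at each fork of the path, and $1$ elsewhere. Hence
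\begin{equation}\label{dom}
Q\le C_1P,\qquad C_1=(2Z/X)(Z/\lambda)^F ,
\end{equation}
and $C_1$ is bounded in terms of $R_c$ and $\Lambda$.

Now fix the $\lambda_j$ and the field $U$, and vary $V$. Then $[X/2,X]$ splits into at most $3^{h_0}$ intervals, on each of which:
\begin{itemize}
\item the path and the type of each of its grains are fixed;
\item the loads along the path equal $V$ plus constants;
\item all other loads between grains are constant.
\end{itemize}
This follows by induction on the depth. Grains off the path receive constant loads, so they send constant loads. The next grain on the path has a constant value of $y$. Its type does not depend on $V$ unless it is critical. In that case the two slip thresholds cut the current interval into at most three pieces. On each piece it sends either $0$ or the fixed amount $\lambda_j$ off the path. Each branch of this subdivision meets at most $h_0$ critical grains, which gives the bound $3^{h_0}$.

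On each interval, $\W$ equals $V$ plus a constant. Under $Q$, it therefore has a density bounded by $d=2\cdot3^{h_0}/X$. The second moment of such a variable about any point is at least $1/(12d^2)$. Take this point to be $\langle\W\rangle$, use \eqref{dom}, and average over the conditioning:
\[
\Var\W\ge\frac{p_2}{12\,C_1d^2}\ge c^2L^4 .
\]
Since $\langle\W\rangle\le Z\le4\Lambda L^2$, both bounds of the theorem follow.

\emph{The $q$-model.} For $R_c=1$, mean loads propagate as a simple random walk. On average, the walls absorb at most $2e^{-z^2/2H}$ of the weight of a grain at distance $z$ from the nearer wall. The total absorbed weight thus has mean $O(H^{3/2})$, and it lies in $[0,Z]$. Hence $\Var\W=O(L^{7/2})$, while $\langle\W\rangle\ge LH-O(H^{3/2})$. The ratio in Theorem~\ref{silo} is $O(L^{-1/4})$. \qed

\section{Local weight}

\begin{proof}[Proof of Theorem~\ref{bulk}]
With probability at least $1/2$, $T[0,n]$ sends a load at least $\delta n^2$. Take the first one in the exploration by depth, and follow it to depth $n$ if it has not already got there. By \eqref{cone}, Lemma~\ref{path} applies with $Z=3n^2$. So, with probability bounded below, one of the $2n+1$ grains $[r,r+n]$, $|r|\le n$, carries at least $\delta n^2$. Translation invariance gives the lower bound $c/n$. Markov's inequality gives the upper bound.

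It follows that these grains contribute at least $c\delta n$ to $\langle w_n\rangle=n+1$, and that
\[
c\,\delta^\mu n^{2\mu-1}\le\langle w_n^\mu\rangle\le(3n^2)^{\mu-1}(n+1).
\]
For the last statement, take $n=\lceil2x/\delta\rceil$ for the lower bound, and use Markov's inequality for the upper bound.
\end{proof}

We turn to $R_c=0$, where each grain \emph{points} left or right. Call a grain \emph{old} if it points along a diagonal on which all the grains above it point the same way. Call it \emph{young} otherwise. An old grain at depth $n$ has $w\ge n+1$. A \emph{collision} is a grain with $a>0$ and $b>0$.

\begin{lemma}\label{old}
Every collision is an old grain. A young grain at depth $n$ has $w\le n$.
\end{lemma}

\begin{proof}
We use induction on the depth. Consider a collision at depth $n$. If $n=1$, both senders are old. If $n\ge2$, their common upper neighbour feeds one of them, say the left one. That sender points right, so it has $a\ge b>0$. It is therefore a collision, and hence old. An old sender sends at least $n$, and a young one at most $n-1$. So the winning sender is old, and so is the collision.

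Next consider a young grain at depth $n$, pointing right, say. The maximal run of right-pointing grains ending at it on its diagonal starts below the surface. All grains of the run are young, so none is a collision. The first has $a=0$, and hence $b=0$. The others have $b=0$ too. Thus $w$ is the length of the run, which is at most $n$.
\end{proof}

Each surface grain thus starts an \emph{old line}. It runs straight until it is stopped by another old line, which carries on. These lines are the arches. They resemble the coalescing gas of \cite{Erm,ETW}, where an independent coin sets the direction after each collision. Here the direction depends on the loads, which grow by gravity.

We also need the behaviour of an \emph{unfed} rectangle, that is, the intersection of $p$ consecutive right diagonals and $q$ consecutive left diagonals when no load enters it. Its top grain tosses a coin. If the result is ``right'', the whole first right diagonal points right, and an unfed $(p-1)\times q$ rectangle remains. The result ``left'' is symmetric.

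Let $S_i$ be the number of results ``left'' before the $i$-th result ``right'' in an infinite sequence of tosses. It is a sum of $i$ independent geometric variables of mean $1$ and variance $2$. On the $i$-th right diagonal, exactly the first $\min(S_i,q)$ grains point left. So the total load leaving to the left, and the weight on the bottom grain, are respectively
\[
A(p,q)=\sum_{i=1}^p\min(S_i,q),\qquad
B(p,q)=\begin{cases}q-S_p&\text{if }S_p<q,\\ p-\#\{i\le p:S_i<q\}&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{law}
Let $R_c=0$, $m=n+1$, $u_j=\binom{2j}{j}4^{-j}$ and $f_j=u_{j-1}-u_j$. The law of $w_n$ is the following mixture.
\begin{itemize}
\item For $1\le p\le m-1$, with probability $u_pu_{m-p}$, the grain is young and its weight is distributed as $B(p,m-p)$.
\item For $1\le\ell\le m$, with probability $2f_\ell u_{m-\ell}$, the grain is old and its weight is distributed as
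\begin{equation}\label{oldw}
\ell(\ell+1)/2+(m-\ell)+A(\ell-1,m-\ell).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For now, define $u_j$ as the probability that the first $j$ grains of a diagonal all point along it. We compute it by a decomposition like that of Sparre Andersen for random walks \cite{SA}.

Fix $[r,s]$ at depth $n$. For $r-1\le k\le s$, let $E_k$ be the event that
\[
[k,k],\dots,[r,k]\ \text{point left},\qquad [k+1,k+1],\dots,[k+1,s]\ \text{point right}.
\]
The two conditions depend on disjoint triangles. So $\Pb(E_k)=u_pu_{m-p}$, with $p=k-r+1$. The events are disjoint: if $E_k$ and $E_{k'}$ held with $k<k'$, the grain $[k+1,k']$ would point both ways.

The events are also exhaustive. Let $k$ be the largest index for which the first condition holds; it is vacuous for $k=r-1$. If the second condition fails, let $[k+1,s']$, $s'\le s$, be the first grain of the right diagonal $k+1$ that points left. It is old, by Lemma~\ref{old} or because it lies on the surface. The right-going old lines with indices $r,\dots,k$ have already ended, by the first condition. So the old line $s'$ continues through $[r,s']$, contradicting the maximality of $k$.

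Thus $\sum_{p=0}^mu_pu_{m-p}=1$ for every $m$. This gives $\sum_j u_jz^j=(1-z)^{-1/2}$, which is the stated formula for $u_j$.

The grain $[r,s]$ is old exactly on $E_{r-1}\cup E_s$. On any other $E_k$, it is the bottom of the unfed $p\times(m-p)$ rectangle $\{[r',s']:r\le r'\le k<s'\le s\}$. The coins of this rectangle are independent of $E_k$. This proves the first item.

Call $[r,k]$ \emph{full} if all the grains above it on its two diagonals point towards it. It then carries the whole weight $\ell(\ell+1)/2$ of its triangle, where $\ell=k-r+1$. By Lemma~\ref{old}, it is full and points left exactly when it is the first grain of the right diagonal $r$ to point left. This has probability $f_\ell$. By symmetry, it is also full and points right with probability $f_\ell$.

Suppose that $[r,s]$ is old and points right. Let $[r,k]$, $k\le s$, be the last full grain up to it on that diagonal. Then $[k+1,k+1],\dots,[k+1,s]$ all point right. Otherwise, as above, an old line would reach diagonal $r$ and create a later full grain. Conversely, if $[r,k]$ is full and points right, and these grains point right, no further old line reaches diagonal $r$ up to $[r,s]$. So this event has probability $f_\ell u_{m-\ell}$.

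On this event, the $(\ell-1)\times(m-\ell)$ rectangle $\{[r',s']:r<r'\le k<s'\le s\}$ is unfed and has independent coins. The grain $[r,s]$ carries the triangle of $[r,k]$, the $m-\ell$ later grains of its own diagonal, and the load leaving this rectangle to the left. This is \eqref{oldw}. The left-pointing case gives the factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We use $u_j\sim(\pi j)^{-1/2}$ and the identity
\begin{equation}\label{tail}
\sum_{\ell=j+1}^{m}f_\ell u_{m-\ell}=\Big(1-\frac jm\Big)u_ju_{m-j}.
\end{equation}
Both sides vanish at $j=m$, and their differences in $j$ agree because $u_j=(1-\frac1{2j})u_{j-1}$. We also use Kolmogorov's inequality,
\begin{equation}\label{kol}
\Pb\Big(\max_{i\le m}|S_i-i|>\theta m\Big)\le\frac2{\theta^2m}\qquad(\theta>0).
\end{equation}

(a) The grain is old with probability $2u_m\to0$. Under the weights $u_pu_{m-p}$, the ratio $p/m$ converges in law to $\sin^2\phi$, with $\phi$ uniform on $(0,\pi/2)$. By \eqref{kol}, $B(p,m-p)/m-|1-2p/m|\to0$ in probability. So the limit is $|\cos2\phi|$, which has the stated density.

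(b) By Lemma~\ref{old}, $w_n>n$ exactly when the grain is old. This has probability $2u_m\sim2/\sqrt{\pi n}$. On young grains $w_n/n\le1$. By (a) and bounded convergence, their share of the mean load tends to $\langle|\cos2\phi|\rangle=2/\pi$.

(c) Only old grains contribute. Given $\ell$, \eqref{oldw} shows that
\[
w_n-n\le1+\ell(\ell-1)/2+S_1+\dots+S_{\ell-1},
\]
with equality if $S_{\ell-1}\le m-\ell$. The right side has mean $\ell^2-\ell+1$ and variance at most $\ell^3$. Fix a small $\theta>0$, and consider three ranges of $\ell$.
\begin{itemize}
\item For $\ell\le(1-\theta)\sqrt y$, Chebyshev's inequality bounds the conditional probability of $w_n>n+y$ by $\theta^{-2}y^{-1/2}$. These terms contribute $O(n^{-1/2}y^{-1/2})$, which is negligible.
\item For $(1+\theta)\sqrt y\le\ell\le2\sqrt y$, we have $\ell=o(m)$. The conditional probability tends to $1$ uniformly, by Chebyshev's inequality again.
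\item For $\ell>2\sqrt y$, it equals $1$, since $\ell(\ell-1)/2>y$.
\end{itemize}
Apply \eqref{tail} with $j\sim(1\pm\theta)\sqrt y$ and let $\theta\to0$. The result is $2(\pi\sqrt y)^{-1/2}(\pi n)^{-1/2}$, as claimed.

(d) Put $x'=\ell/m$. Outside the event in \eqref{kol}, the weight \eqref{oldw} divided by $m^2$ is within $\theta+O(1/m)$ of
\[
\frac{x'^2}2+\int_0^{x'}\min(v,1-x')\,dv=g(x'),
\]
uniformly in $\ell$. The exceptional event contributes $O(u_m/m)=o(1/n)$. Since $g$ is continuous and strictly increasing, \eqref{tail} with $j\sim xm$ gives the limit.
\end{proof}

Some questions remain open. Our constants are far from optimal, so Theorem~\ref{silo} does not give the observed value of $20$--$30\%$, and its bound is not uniform in the aspect ratio. For $0<R_c<1$, Theorem~\ref{bulk} fixes the moments of $w_n$ but not the exponent of its distribution between $n$ and $n^2$; we do not claim that $5/4$ is universal. We have not treated the $1/\Delta$ law of rearrangements \cite{CB,PRL} or the stick-slip transition \cite{CB,SS}.

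\begin{thebibliography}{10}
\bibitem{CB} P. Claudin and J.-P. Bouchaud, A scalar arching model, arXiv:cond-mat/9711134.
\bibitem{PRL} P. Claudin and J.-P. Bouchaud, Static avalanches and giant stress fluctuations in silos, Phys. Rev. Lett. \textbf{78}, 231 (1997).
\bibitem{Liu} C.-h. Liu et al., Force fluctuations in bead packs, Science \textbf{269}, 513 (1995).
\bibitem{Copper} S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan and T. A. Witten, Model for force fluctuations in bead packs, Phys. Rev. E \textbf{53}, 4673 (1996).
\bibitem{LMY} M. Lewandowska, H. Mathur and Y.-K. Yu, Dynamics and critical behaviour of the $q$-model, arXiv:cond-mat/0007109.
\bibitem{NPB} R. Negi, R. G. Pereira and M. Barma, Condensate-induced organization of the mass profile and emergent power laws in the Takayasu aggregation model, arXiv:2407.09827.
\bibitem{Erm} A. Ermakov, Exact probabilities and asymptotics for the one-dimensional coalescing ideal gas, Stochastic Process. Appl. \textbf{71}, 275 (1997).
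\bibitem{ETW} A. Ermakov, B. T\'oth and W. Werner, On some annihilating and coalescing systems, J. Stat. Phys. \textbf{91}, 845 (1998).
\bibitem{SA} E. Sparre Andersen, On the fluctuations of sums of random variables, Math. Scand. \textbf{1}, 263 (1953).
\bibitem{SS} P. Claudin and J.-P. Bouchaud, Stick-slip transition in the Scalar Arching Model, arXiv:cond-mat/9801057.
\end{thebibliography}

\end{document}
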